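# Spin Gap and Critical Orbital Level Difference in Doped Spin-1 Chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the Haldane gap of a two-orbital $t$-$J$ chain survives a finite density of mobile holes. For strong Hund's coupling $J_H$, an open window of weak exchange couplings and light doping, the spin gap exceeds any prescribed fraction of the undoped gap, uniformly in the length of the chain. The result holds for level differences up to a threshold, which is asymptotically $|J_H|/4$. Above this threshold all holes enter one orbital, and a field much weaker than the exchange almost saturates the magnetization.

**Keywords:** spin-1 systems, orbital level difference, spin gap, hole doping, double exchange

Whether a spin gap survives the introduction of mobile carriers is a basic question about doped Mott insulators. The $S=1$ Heisenberg chain [1] is a natural test case. It is realized with mobile holes in $\mathrm{Y_{2-x}Ca_xBaNiO_5}$ [2], and its gap has recently been proved [3,4]. That proof does not decide the doped problem. A static vacancy liberates two $S=1/2$ spins, mobile holes favor ferromagnetism through double exchange, and gapless charge motion prevents the use of the usual gap-stability theorems.

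Ammon and Imada [5] found by the density matrix renormalization group (DMRG) that the answer depends on the level difference between the two orbitals. Their spin gap persists for equivalent orbitals and vanishes when only one orbital is doped, in agreement with field-theoretical predictions [6,7]. Later numerical work supports the spin gap for equivalent orbitals [8–11], most recently over a broad doping range [11]. A small gap has also been reported with one doped orbital [12]. Exact solutions exist for specially tuned interactions [13,14]. The closest analytical argument is that of Jiang, Li, Seidel and Lee [9]. They factorize the strong-coupling wave function in the manner of Ogata and Shiba [15], obtaining a Haldane chain on the lattice with the holes squeezed out. This is a leading-order argument and gives no bound uniform in the system size.

In this Letter we prove such a bound for the full fermionic model. To our knowledge it is the first proof that the Haldane gap of the Heisenberg chain survives at finite hole density. We also locate the critical level difference, which interpolates between the two cases of ref. 5.

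We consider a ring of $L$ rungs with orbitals $\alpha=1,2$ and the Hamiltonian

$$H=\sum_j\Big[-tT_j+x_j+J_H\,\mathbf S_{j,1}\cdot\mathbf S_{j,2}+\frac D2(n_{j,1}-n_{j,2})\Big],$$

$$T_j=\sum_{\alpha,\sigma}\mathcal P\big(c^\dagger_{j,\alpha,\sigma}c_{j+1,\alpha,\sigma}+\mathrm{H.c.}\big)\mathcal P,\qquad x_j=\sum_{\alpha,\alpha'}J_{\alpha\alpha'}\Big(\mathbf S_{j,\alpha}\cdot\mathbf S_{j+1,\alpha'}-\frac{n_{j,\alpha}n_{j+1,\alpha'}}4\Big).$$

Here $\mathcal P$ excludes double occupancy of an orbital, $t>0$, $J_H<0$, $J_{11}=J_{22}=J\ge0$ and $J_{12}=J_{21}=J_d\ge0$. For $D=0$ this is the symmetric model of ref. 5 if $J_d=J$, and the model of ref. 11 if $J_d=0$. The sector with orbital 2 filled is the asymmetric model. We write

$$U=|J_H|/4,\qquad \tau=2t^2/U,\qquad \bar J=(J+J_d)/2,\qquad n_h=1-N/2L,$$

where $N$ is the electron number. The exchange $x_j$ is nonpositive and vanishes on parallel spins. Its compression to two rung triplets is $\bar J(\mathbf S_j\cdot\mathbf S_{j+1}-1)$, where $\mathbf S_j=\mathbf S_{j,1}+\mathbf S_{j,2}$. In the thermodynamic limit, a ground state at density $n_h$ and field $h$ means a translation-invariant state minimizing the energy density of $H-hS^z$ at that density.

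We use three known facts about the infinite spin-1 chain $\mathsf H=\sum_k\mathbf S_k\cdot\mathbf S_{k+1}$.

1. It has exactly one translation-invariant ground state $\omega$. This state is pure and rotation invariant, and there is $\Delta_H>0$ such that for all local $O$
$$\omega(O^\dagger[\mathsf H,O])\ge\Delta_H\big(\omega(O^\dagger O)-|\omega(O)|^2\big).\tag{1}$$
This is Theorem 2.1 of ref. 4, which builds on the computer-assisted proof in ref. 3. We take the best constant, numerically $\Delta_H\approx0.41$ [16].
2. A pure gapped ground state has the split property: it is quasi-equivalent to the product of its restrictions to the two half-lines [17].
3. A translation-invariant state is a ground state if and only if it minimizes the energy density [18].

**Theorem 1.** *For every $\eta\in(0,1)$ there are $\varepsilon,\kappa,n_*>0$ with the following property. If*

$$t^3/U^2\le\bar J\le\varepsilon\,t^2/U,\qquad |D|\le(1-\eta)U,\tag{2}$$

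*then there are $\mu_*$ and $L_0$ such that:*

*(a) For $\mu\ge\mu_*$, $0\le h\le\kappa\bar J$ and $L\ge L_0$, every state with $S^z\ne0$ lies at least $(1-\eta)\Delta_H\bar J$ above the ground state of $H-\mu N-hS^z$.*

*(b) In the thermodynamic limit, every ground state with $0<n_h\le n_*$ and $0\le h<\kappa\bar J$ belongs to a chemical potential $\mu\ge\mu_*$ and has zero magnetization.*

In particular, the ground states at $h=0$ are singlets, and at their electron number

$$E_0(L;N;S^z=1)-E_0(L;N;S^z=0)\ge(1-\eta)\Delta_H\bar J .$$

The singlet sector has no gap for $0<n_h<1/2$. Indeed, twisting the charge of a partly filled orbital gives an orthogonal singlet at excitation energy $O(t/L)$ [19].

**Theorem 2.** *Fix $n_h\in(0,1/2)$, $\eta\in(0,1)$ and $\kappa'>0$. If $t/U$ and $\bar J/t>0$ are small enough and $D\ge(1+\eta)U$, then every ground state at density $n_h$ and field $h=\kappa'\bar J$ has orbital 2 filled. Its magnetization is at least $1-\eta$ times the saturation value.*

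Condition (2) implies $t/U\le\varepsilon$ and $\bar J/t\le\varepsilon^2$. For fixed $n_h\le n_*$ and small $\varepsilon$, both theorems therefore apply to the same couplings and the same field $\kappa\bar J/2$. The magnetization changes from exactly zero to almost saturated as $D$ passes through $|J_H|/4$.

The proof of Theorem 1 is variational. Given a state with $S^z\neq0$, we locate a spin defect by a sequence of gentle measurements and then remove it, gaining almost $\Delta_H\bar J$. All operations follow the electrons rather than the lattice sites, so they hardly disturb the much larger kinetic energy. Below, $C$ denotes constants that depend at most on $\eta$.

We start with the undoped chain. A local channel is a map $\Phi(O)=\sum_n\Gamma_n^\dagger O\Gamma_n$ with $\sum_n\Gamma_n^\dagger\Gamma_n=1$ and all $\Gamma_n$ supported in one finite interval. The local operator $\mathsf H-\Phi(\mathsf H)$ measures the energy that it extracts.

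**Lemma 1.** *For every local projection $Q$ and $\delta>0$ there is a local channel with*

$$\mathsf H-\Phi(\mathsf H)\ge\Delta_H\big(Q-\omega(Q)^{1/2}\big)-\delta.\tag{3}$$

*Proof.* Local channels form a convex set. If none satisfied (3), the Hahn–Banach theorem would separate the differences of the two sides from the open cone of strictly positive operators by a state. It therefore suffices to find, for each state $\rho$, a channel for which (3) holds strictly in expectation. We may assume that the energy extractable from $\rho$ is bounded.

Resetting a long interval to the marginal of $\omega$ is a local channel. Hence every limit of averaged right translates of $\rho$ has minimal energy density, and so equals $\omega$. Since $\omega$ is pure, the only probability measure on states with barycenter $\omega$ is the point mass. Thus a sequence of right translates of $\rho$ converges to $\omega$. The same holds on the left.

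We will exchange a long segment of $\rho$ with an auxiliary chain in the state $\omega$, and repair the two cuts. Let $\mathsf H_2$ and $\omega_2=\omega\otimes\omega$ refer to the two chains, and let $\beta$ swap them on the sites $k\ge1$. Then $\beta(\mathsf H_2)=\mathsf H_2+v$, where $v$ acts on the bond $(0,1)$ and $\beta(v)=-v$.

By the split property, the pure states $\omega_2$ and $\omega_2\circ\beta$ are equivalent. So $\beta$ is implemented in the GNS representation of $\omega_2$ by a unitary $\Sigma$, which we normalize to $\Sigma^2=1$. Let $\Omega_2$ be the ground vector, with $\mathsf H_2\Omega_2=0$. Irreducibility gives $\Sigma\mathsf H_2\Sigma=\mathsf H_2+v+c$ for a constant $c$, and conjugating once more gives $c=0$. Thus $\xi=\Sigma\Omega_2$ satisfies $(\mathsf H_2+v)\xi=0$.

Kadison's transitivity theorem supplies a quasi-local unitary $W$ with $W\xi=\Omega_2$. Choose contractions $W_n\to W$ supported in $[-n,n]$, and let $\mathsf H_{2,n}$ be the Hamiltonian on that interval. Put

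$$Z=\frac1{s_0}\int_0^{s_0}e^{is\mathsf H_{2,n}}\,W_n\,e^{-is(\mathsf H_{2,n}+v)}\,ds .$$

Then $\|Z\|\le1$ and $\|\mathsf H_{2,n}Z-Z(\mathsf H_{2,n}+v)\|\le2/s_0$. As $n\to\infty$, $Z$ converges in norm to a quasi-local operator mapping $\xi$ to $\Omega_2$. In particular its commutators with the two boundary bonds tend to zero. For any $\gamma>0$ we thus obtain a local contraction with

$$\|\mathsf H_2Z-Z(\mathsf H_2+v)\|\le\gamma,\qquad \|Z\xi\|^2\ge1-\gamma .$$

Add a qubit and define the unitary $G=\exp[\frac{i\pi}2(Z\otimes|1\rangle\langle0|+\mathrm{H.c.})]$. Its commutator with $\mathsf H_2+v\otimes|0\rangle\langle0|$ has norm at most $\pi\gamma/2$. Acting on $\xi\otimes|0\rangle$, it leaves the qubit in $|0\rangle$ with probability $\langle\xi|\cos^2(\pi|Z|/2)|\xi\rangle\le C\gamma$.

Now choose two cuts, far on either side of $Q$, where $\rho$ is close to $\omega$ on the support of $Z$. Swap the two chains between the cuts and apply a translate of $G$ at each cut, with both qubits initially in $|0\rangle$. The same $G$ serves at both cuts because $\omega_2$ and $\mathsf H_2$ are invariant under the full swap. After the swap, the energy with the two terms $v$ included equals the original energy. The unitaries change it by $O(\gamma)$ and switch off these terms with probability $1-O(\gamma)$. The total energy of the two chains therefore changes by $O(\gamma)$.

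The auxiliary chain now has expectation $\rho(Q)$ for $Q$. In the representation of $\omega$, with ground vector $\Omega$, we have $Q+|\Omega\rangle\langle\Omega|\le1+\omega(Q)^{1/2}$. By (1), the auxiliary chain has gained at least $\Delta_H(\rho(Q)-\omega(Q)^{1/2})$. The first chain has lost this energy, up to $O(\gamma)$, through a local channel. ∎

Defects will be detected through a height function, in the spirit of den Nijs and Rommelse [20]. Fix $r\in\{0,1\}$ and spread $S_k^z$ uniformly over the interval $(r+2k-2,\,r+2k]$. Let $y(u)$ be a primitive of this density with values in $\frac12\mathbb Z$ at the endpoints of these intervals. It is defined up to a constant in $\frac12\mathbb Z$. Write $y_A$ for its average over an interval $A$. We call a pair of adjacent intervals $A,B$ *flat* if

$$\operatorname{dist}(y_A,\tfrac12\mathbb Z)<\tfrac1{16}\qquad\text{and}\qquad|y_A-y_B|<\tfrac1{16}.$$

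**Lemma 2.** *If $|A|=|B|\in[\ell,2\ell)$ with $\ell\ge1$, the projection $Q$ onto non-flat configurations satisfies $\omega(Q)\le C/\ell$.*

*Proof.* We use the twist argument of ref. 21. Modulo $\frac12$, $y_A$ equals a finite sum $Y=\sum_k\phi_kS_k^z$, whose coefficients start at 1 and fall to 0 in steps of at most $2/\ell$. Since $e^{2\pi iS_k^z}=1$, the energies of the two twists $e^{\pm2\pi iY}$ add up to at most $C/\ell$. By (1), $|\omega(e^{2\pi iY})|^2\ge1-C/\ell$. This expectation is real by spin-flip symmetry, so $\omega(\sin^22\pi Y)\le C/\ell$.

The difference $Y'=y_A-y_B$ is a similar sum, with $O(\ell)$ coefficients that vary in steps $O(1/\ell)$ and vanish at both ends. It has zero mean, and (1) gives $2\Delta_H\,\omega(Y'^2)\le\omega([Y',[\mathsf H,Y']])\le C/\ell$. Chebyshev's inequality completes the proof. ∎

We next turn to the charge motion in the doped ring. Let $e_j$, $s_j$ and $z_j$ project onto an empty rung, a singly occupied rung and a rung singlet. A *doublon* is a rung with two electrons. A *dimer* is a maximal string of exactly two singly occupied rungs. Let $d_j$ project onto a dimer on $(j,j+1)$ with its electrons in different orbitals.

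The operator $a_j=d_jT_j$ breaks a doublon next to an empty rung into a dimer. We call the processes in $a_j$ and $a_j^\dagger$ *regular hops*. Setting $\mu=-U/2+2\tau-\nu/2$, we find that up to a constant $H-\mu N-hS^z$ equals

$$\mathcal K=\sum_j\big[w_j+V_j+x_j-\nu(e_j+\tfrac12s_j)\big]-hS^z,$$

where $w_j=q_j+u_j$ and

$$\begin{aligned}
q_j&=Ud_j-t(a_j+a_j^\dagger)+2\tau(e_j+e_{j+1}),\\
u_j&=4Uz_j+2\tau s_j+\tfrac12\big[U+D(n_{j,1}-n_{j,2})\big](s_j-d_{j-1}-d_j),\\
V_j&=-t(T_j-a_j-a_j^\dagger).
\end{aligned}$$

Let $\Pi_j$ project onto a doublon and an empty rung on $(j,j+1)$, in either order, and let $X_j$ exchange the two on the range of $\Pi_j$. Then $a_j^\dagger a_j=2(1-s_{j-1})(1-s_{j+2})(\Pi_j+X_j)$. Completing the square gives

$$q_j\ge U\Big(d_j-\frac tUa_j\Big)^{\!\dagger}\Big(d_j-\frac tUa_j\Big)+\tau(\Pi_j-X_j)+4\tau e_je_{j+1}\ge0.\tag{4}$$

Also $u_j\ge0$ by (2). Every process in $V_j$ has a singly occupied rung among $j-1,\dots,j+2$ both before and after the hop. Hence

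$$\pm V_j\le Ct\sum_{k=j-1}^{j+2}s_k,\qquad w_j\le CU(s_j+z_j)+4\tau(e_j+e_{j+1}).\tag{5}$$

To follow electrons around the ring, we attach an integer register $N_0$ that counts the net number of electrons crossing one fixed bond. The numbers $N_j=N_0+\sum_{k=1}^j(n_{k,1}+n_{k,2})$ extend to $j\in\mathbb Z$ by $N_{j+L}=N_j+N$. A hop on $(j,j+1)$ changes only $N_j$ and its periodic copies. The electrons on rung $j$ carry the *labels* $N_{j-1}+1,\dots,N_j$.

Fourier transformation of the register turns $\mathcal K$ into the family of Hamiltonians with a flux $\theta$ through the ring. Any state of the original ring can be lifted with an arbitrarily small change of energy, using a wave packet near $\theta=0$.

Conversely, spread the flux uniformly and minimize the energy over both $\theta\in[-\pi,\pi]$ and the state. The energy of the minimizing state, as a function of $\theta$, is stationary at the minimum and has second derivative $O(t/L)$. The register therefore lowers the ground-state energy by at most $Ct/L$. The *excess energy* of a state will be measured from the bottom of the spectrum in the enlarged space, with all $N$ allowed.

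For any of the operators $O_j$ above, define

$$O[i]=\sum_{j\in\mathbb Z}O_j\,\mathbf 1(N_{j-1}=i).$$

The two factors commute, and $\sum_{i=1}^NO[i]=\sum_{j=1}^LO_j$. At most one occupied rung has a given value of $N_{j-1}$. From (4) we get $d_j\le2q_j/U+8(t/U)^2(e_j+e_{j+1})$. All other singly occupied rungs, and the singlets, are controlled by $u_j$. Consequently

$$s[i]+z[i]\le C\Big(\frac tU\Big)^2\sum_{|i'-i|\le2}\Big(\frac{w[i']}\tau+e[i']\Big).\tag{6}$$

With $\nu_+=\max(\nu,0)$, eqs. (2), (5) and (6) give, for $0\le h\le\bar J$ and small $\varepsilon$,

$$\mathcal K\ge\tfrac12\sum_jw_j-\nu_+n_hL-C\varepsilon\tau L.\tag{7}$$

If $N<L/4$, at least $L/2$ bonds have both rungs empty. For small $\nu_+/\tau$, eqs. (4) and (7) then give $\mathcal K\ge\tau L/2$. The polarized undoped state has $\mathcal K\le0$, so we need only consider $N\ge L/4$.

**Lemma 3.** *For every $\zeta>0$ there is $\varepsilon_1>0$ with the following property. Suppose that $t/U$, $\bar J/\tau$ and $\nu/\tau$ are at most $\varepsilon_1$, that $h\ge0$, and that $L$ is large. Then every pure or mixed state with fixed $N\ge L/4$ and excess energy $E\le\varepsilon_1\tau$ satisfies, for all $i$,*

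$$\langle e[i]\rangle\le\zeta,\qquad\langle s[i]+z[i]\rangle\le\zeta(t/U)^2 .$$

*Proof.* Let $\tau F_R$ and $G_R$ be the largest sums of $\langle w[i]\rangle$ and of $\langle e[i]\rangle$ over $R$ consecutive labels.

We first bound $G_R$ by $F_R$. On an interval $I$ of $m$ rungs consider

$$\mathcal D_I=\sum_{(j,j+1)\subset I}(\Pi_j-X_j+e_je_{j+1})+\sum_{j\in I}s_j .$$

This operator does not depend on the couplings. Its null vectors contain no singly occupied rungs and at most one empty rung, whose position is uniformly distributed. Let $N_I$ be the value of $N_j$ at the left cut of $I$. For each $p$, the operator $\sum_{j\in I}e_j\mathbf 1(N_{j-1}=N_I+p)$ has expectation at most $1/m$ in a normalized null vector. It is therefore bounded by $2/m+C_m\mathcal D_I$, with $C_m$ depending on $m$.

Multiply this inequality by $\mathbf 1(N_I=i-p)$ and sum over all $I\subset\mathbb Z$ and $0\le p\le2m$. Each empty rung with $N_{j-1}=i$ is counted $m$ times. Using (4), we obtain

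$$m\,e[i]\le\frac2m\sum_{p=0}^{2m}\big(1+e[i-p]\big)+C_m\sum_{|i'-i|\le2m}\Big(\frac{w[i']}\tau+s[i']\Big).$$

Now sum over $R$ consecutive labels and use (6). For $m\ge24$ and $t/U$ small depending on $m$,

$$G_R\le12R/m+C_mF_R\qquad(R\ge1).\tag{8}$$

To bound $F_R$, fix labels $i_1<i_2$ with $i_2-i_1\le3R+C$. Measure the positions of the rungs holding these two electrons. Reset these rungs, and all rungs between them, to the triplet with $S^z=1$. We sort the terms $w_j$ and $V_j$ by the value of $N_{j-1}$ modulo $N$ before the operation.

- Terms more than a distance $C$ outside $[i_1,i_2]$ keep their expectation values.
- Terms more than a distance $C$ inside have zero expectation afterwards.
- The remaining terms are bounded afterwards, through (5), by the projectors $e,s,z$ on nearby rungs. The operation cannot increase the expectations of these projectors.

The old $w_j$ are nonnegative, and the old $V_j$ are bounded by (5) and (6). For each label in or near the window, the exchange energy rises by at most $C\bar J$ and the chemical-potential term by at most $\nu_+\langle e[i]+s[i]\rangle$. The Zeeman energy does not rise. Since the final excess energy is nonnegative,

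$$\sum_{i=i_1+C}^{i_2-C}\langle w[i]\rangle\le E+C\sum_{i\ \mathrm{near}\ i_1,i_2}\langle w[i]+\tau e[i]\rangle+C\varepsilon_1\sum_{i=i_1-C}^{i_2+C}\langle w[i]+\tau e[i]+\tau\rangle,$$

where "near" means within a distance $C$. Average $i_1$ and $i_2$ over $R$ values on either side of a window attaining $F_R$. This gives

$$F_R\le\varepsilon_1+C(R^{-1}+\varepsilon_1)(F_R+G_R)+C\varepsilon_1R .$$

Insert (8), and choose first $R$ large and then $\varepsilon_1$ small, depending on $m$. The result is $F_1\le F_R\le C/m+C\varepsilon_1R$. Thus $F_1$ can be made arbitrarily small. By (8) with $R=1$ and another value of $m$, so can $G_1$. Equation (6) gives the second assertion. ∎

We can now define the height in the doped ring. Divide the electrons into *clusters*: doublons, dimers, and the remaining single electrons. The electron with label $i$ occupies the interval $(i-1,i]$. Spread the total $S^z$ of each cluster uniformly over its interval, and let $y$ be a primitive with values in $\frac12\mathbb Z$ at cluster endpoints. Then $y(u+N)=y(u)+S^z$. The quantities $y_A$ modulo $\frac12$ and $y_A-y_B$ are observables, diagonal in the occupation basis. Flatness is defined as before.

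Regular hops and Hund's coupling leave $y$ unchanged. A process in $x[i]$ or $V[i]$ changes $y$ by at most $C$, and only within a distance $C$ of $i+N\mathbb Z$.

**Lemma 4.** *Assume (2) and $0\le h\le\bar J$, with $\varepsilon$ and $\nu_+/\tau$ small. Fix $\ell\ge1$ and let $L$ be large. Consider a state with $N\ge L/4$, $S^z=M\ge\frac12$ and excess energy at most $(\Delta_H+1)\bar J$. There is a sequence of measurements and shifts of the register that raises its mean energy by at most $C\bar J/\ell$ and outputs adjacent intervals $A,B\subset[0,4\ell+1]$ with $|A|=|B|\in[\ell,2\ell)$. In the final state, this pair is non-flat with certainty.*

*Proof.* To measure an observable $Y$ with precision $\sigma$, use the Kraus operators $f(Y-\hat y)$, where $\hat y$ is the outcome and $f(s)=\sigma^{-1/2}\cos(\pi s/2\sigma)$ for $|s|\le\sigma$, with $f=0$ elsewhere. Afterwards $|Y-\hat y|\le\sigma$. Averaged over outcomes, a matrix element between values $Y$ and $Y'$ is multiplied by $1-O((Y-Y')^2/\sigma^2)$. This is the mechanism of the IMS localization formula [22]. The same construction works on a circle.

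Suppose $Y$ is $y_A$ modulo $\frac12$, or $y_{A'}-y_A$ with $A'$ a half of $A$. Only the terms $x[i]$ and $V[i]$ with $i$ within a distance $C$ of $A$ change $Y$, each by $O(1/|A|)$. Use $|\rho_{ab}|\le(\rho_{aa}+\rho_{bb})/2$ for the density matrix, and recall that $V_j$ requires a nearby singly occupied rung on both sides. The energy cost is then at most

$$\frac C{\sigma^2|A|^2}\sum_{\operatorname{dist}(i,A)\le C}\big(\bar J+t\langle s[i]\rangle\big)\le\frac{C\bar J}{\sigma^2|A|}.\tag{9}$$

The last step uses Lemma 3 with $\zeta=1$ and the condition $t^3/U^2\le\bar J$.

Let $\ell_k=2^{-k}N$, stopping when $\ell_k\in[\ell,2\ell)$, and put $\sigma_k=(\ell/\ell_k)^{1/4}/128$. Then $\sum_k\sigma_k<1/16$ and $\sum_k1/(\sigma_k^2\ell_k)\le C/\ell$.

Begin with $A=[0,N]$ and $B=[N,2N]$. Measure $y_A$ modulo $\frac12$ with precision $\sigma_0$, and represent the outcome by $\hat y_A\in(-\frac14,\frac14]$. In each remaining configuration, fix the additive constant in $y$ by $|y_A-\hat y_A|\le\sigma_0$. Put $\hat y_B=\hat y_A+M$. Then $\frac14$ lies between $\hat y_A$ and $\hat y_B$.

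At step $k\ge1$, measure $y_{A'}-y_A$ and $y_{B'}-y_B$ with precision $\sigma_k$, where $A'$ and $B'$ are the left halves. Adding and subtracting the outcomes gives estimates for all four halves, with errors at most $\sigma_0+\dots+\sigma_k$. Their pairwise means are $\hat y_A$ and $\hat y_B$, so $\frac14$ lies between two consecutive estimates. Take the corresponding halves as the new $A$ and $B$. Shift the register so that $A$ begins in $[0,1)$, which costs no energy.

Because of these shifts, the bound (9) involves the same range of labels for all previous outcomes. We may thus apply Lemma 3 to the state averaged over outcomes. Inductively its excess energy stays below $C\bar J\le\varepsilon_1\tau$, and the total cost is at most $C\bar J/\ell$.

At the end $\min(y_A,y_B)\le\frac5{16}$ and $\max(y_A,y_B)\ge\frac3{16}$. For a flat pair, both averages would be within $\frac18$ of one point of $\frac12\mathbb Z$, which is impossible. ∎

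*Proof of Theorem 1.* Fix $\ell$. As $A$, $B$ and $r$ vary in Lemmas 2 and 4, only finitely many projections $Q$ occur, since all are diagonal and supported in one finite interval. Choose a channel for each by Lemma 1 with $\delta=1/\ell$. Let $\Lambda$ be a common supporting interval of $\lambda$ spins. For a given small $\zeta$, take $\varepsilon_1$ small enough for Lemmas 3 and 4, and let $\mu_*$ correspond to $\nu=\varepsilon_1\tau$.

By spin-flip symmetry and $h\ge0$, it suffices to treat a state with $S^z\ge\frac12$. Let it lie an energy $E\le\Delta_H\bar J$ above the ground state. Lift it and apply Lemma 4.

For $r=0,1$, let $P_r$ project onto the states in which the label intervals $(r+2k-2,r+2k]$, $k\in\Lambda$, are all clusters of total spin one. These two projections are orthogonal. On the range of $P_r$ the cluster spins form a spin-1 chain on $\Lambda$. Apply to this chain the channel belonging to $r$ and the recorded pair $A,B$. On the range of $1-P_0-P_1$ do nothing.

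Regular hops preserve the label interval and the spin of every cluster. The Kraus operators therefore commute exactly with every $w_j$ and with all orbital occupation numbers. They also commute with $V[i]$ and $x[i]$, except for $O(\lambda)$ labels near the window. By (5) and Lemma 3, these terms $V[i]$ contribute at most $C\lambda\zeta t^3/U^2\le C\lambda\zeta\bar J$ to the energy change. The Zeeman term contributes at most $2\lambda h$.

For the exchange terms, let $P$ project onto the states in which all rungs with labels in or near the window are triplet doublons. It commutes with the Kraus operators, and $\langle1-P\rangle\le C\lambda\zeta$ by Lemma 3. Compressing the relevant exchange terms with $P$ therefore causes an error of at most $C\lambda^{3/2}\zeta^{1/2}\bar J$.

On the range of $P$, successive clusters are neighboring rungs and the compressed exchange is $\bar J(\mathbf S_k\cdot\mathbf S_{k+1}-1)$. There, (3) applies directly. We have $Q=1$ by Lemma 4 and $\omega(Q)\le C/\ell$ by Lemma 2. The final excess energy is nonnegative, so

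$$E\ge\Delta_H\bar J-C\bar J\big(\ell^{-1/2}+\lambda^{3/2}\zeta^{1/2}\big)-2\lambda h-Ct/L .$$

Choose $\ell$ large, which fixes $\lambda$. Then choose $\zeta$ and $\kappa$, then $\varepsilon_1$ and $\varepsilon$, and finally $L_0$. The errors add up to less than $\eta\Delta_H\bar J$, which proves (a).

For (b) we must show that the system is doped at $\mu_*$. On a block of $m$ rungs, let $\psi_0$ be the sum of the $m$ polarized states with one empty rung and $m-1$ doublons. Put $\psi=(1+\frac tU\sum_ja_j)\psi_0$, with the sum over bonds inside the block. Then $\|\psi\|^2=m+8(m-1)(t/U)^2$, and at $h=0$

$$\frac{\langle\psi|\mathcal K|\psi\rangle}{\|\psi\|^2}=4\tau-\nu-\frac{4\tau(m-1)}{\|\psi\|^2}\le-\nu+\frac{4\tau}m+32\tau\Big(\frac tU\Big)^2 .$$

For $\nu=\varepsilon_1\tau$, $m=\lceil16/\varepsilon_1\rceil$ and small $\varepsilon$, this is at most $-\nu/2$. A product of such blocks has no hopping or exchange energy between blocks, and the field only lowers its energy. Comparison with (7) shows that every ground state at $\mu_*$ has

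$$n_h\ge\frac1{2m}-\frac{C\varepsilon}{\varepsilon_1}>\frac1{4m}=:n_*$$

for small $\varepsilon$. The minimal energy density is convex in the density. Hence every $0<n_h\le n_*$ belongs to some $\mu\ge\mu_*$. By (a), the grand-canonical energy density at this $\mu$ is independent of $h$ for $|h|\le\kappa\bar J$. The magnetization therefore vanishes inside that interval. ∎

We finally turn to a large level difference, where double exchange takes over. Ferromagnetism of the double-exchange chain without antiferromagnetic coupling is due to Kubo [23]. We need a version that is stable at small $\bar J/t$.

*Proof of Theorem 2.* Here $C$ may also depend on $n_h$ and $\kappa'$. Let $\delta_1,\delta_2$ be the hole densities of the two orbitals, so that $\delta_1+\delta_2=2n_h<1$. On every rung, fill orbital 2 if it is empty, forming a triplet whenever orbital 1 is occupied. Then empty orbital 1 independently on each rung with probability $\delta_2/(1-\delta_1)$.

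These operations preserve the total density. Per rung, the level energy falls by $D\delta_2$ and the Hund energy rises by at most $U\delta_2$. The hopping energy of orbital 2 was $O(t\delta_2)$ and is now zero. All other terms commute with the $n_{j,2}$, so they change by at most $Ct\delta_2$. Since $U-D+Ct<0$, a ground state has $\delta_2=0$.

Orbital 1 now has density $n=1-2n_h\in(0,1)$. Its hopping preserves the order of its spins. The hopping and occupation operators therefore generate the number-conserving algebra of spinless fermions [15], and the kinetic energy density is at least $e_F=-(2t/\pi)\sin\pi n$. Let $\varrho$ be a ground state with magnetization $\bar m$ per rung. Comparison with the polarized Fermi sea gives

$$\big[\varrho(-tT_0)-e_F\big]+4U\varrho(z_0)+h(\bar m_{\rm sat}-\bar m)\le-\varrho(x_0)\le4\bar J.\tag{10}$$

All three terms on the left are nonnegative. It suffices to show that $\varrho(x_0)/\bar J\to0$ as $\bar J/t\to0$, uniformly for $U\ge t$.

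By (10), any limit state $\varrho$ has minimal kinetic energy and $\varrho(z_j)=0$. Put $T=\sum_jT_j$. Minimality implies $\varrho([T,O])=0$ for every local number-conserving $O$. Otherwise, small unitaries applied at widely spaced sites would lower the kinetic energy density. Taking $O=z_0[T,z_0]$ shows that $[T,z_0]$ annihilates the GNS vector $\Psi$ of $\varrho$. Hence

$$z_0(T_{-1}+T_0)\Psi=0 .$$

Project this equation onto the orbital-1 occupations $(1,1,0)$ on the rungs $-1,0,1$. Only the hop from $(1,0,1)$ contributes. Let $\Pi$ project onto the latter pattern. In $\Pi\Psi$, the mobile electron on rung 1 is thus in a triplet with the localized spin on rung 0. It is also in a triplet with the localized spin on rung 1. The two localized spins are therefore symmetric under exchange, and their singlet projector $\Xi$ satisfies $\varrho(\Xi\Pi)=0$.

On the spinless algebra, minimal kinetic energy forces the one-particle density matrix of $\varrho$ to be the Fermi projection $P_F$. Since $\Xi$ commutes with this algebra, $\varrho(\Xi\,\cdot)$ and $\varrho((1-\Xi)\,\cdot)$ are positive functionals on it. Their one-particle density matrices add up to $P_F$ and are bounded by $\varrho(\Xi)$ and $1-\varrho(\Xi)$. The first must therefore equal $\varrho(\Xi)P_F$.

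A state with one-particle density matrix $P_F$ is the Fermi sea. So $\varrho(\Xi\Pi)$ equals $\varrho(\Xi)$ times the probability of $(1,0,1)$ in the Fermi sea. This probability is positive for $0<n<1$, whence $\varrho(\Xi)=0$. Together with $\varrho(z_j)=0$, this makes all spins on two neighboring rungs symmetric under exchange. Every singlet projector in $x_0$ then has zero expectation, as required. ∎

The argument following the reduction to a filled orbital 2 is unchanged if the exchange within that orbital is omitted, as in the asymmetric Hamiltonian displayed in ref. 5.

In conclusion, we have proved that a two-orbital chain with strong Hund's coupling keeps its spin gap over a finite range of hole densities, with a lower bound approaching the Haldane gap. Equivalent orbitals are not required. The gap persists for level differences up to asymptotically $|J_H|/4$, beyond which the critical field collapses on the scale of the exchange.

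The constants in our theorems are not explicit, and the window (2) does not include the couplings used in the DMRG calculations of ref. 5. Above the threshold we have shown that the critical field is $o(\bar J)$, not that it is exactly zero. The correlation exponent $K_\rho$ and the string order are not determined here.

**References**

1. F. D. M. Haldane, Phys. Rev. Lett. **50** (1983) 1153.
2. J. F. DiTusa et al., Phys. Rev. Lett. **73** (1994) 1857.
3. OpenAI, *The periodic spin-one Haldane gap*, preprint (2026), github.com/openai/math.
4. H. Tasaki, arXiv:2610.34330.
5. B. Ammon and M. Imada, *Effect of the Orbital Level Difference in Doped Spin-1 Chains*, arXiv:cond-mat/0002193.
6. S. Fujimoto and N. Kawakami, Phys. Rev. B **52** (1995) 6189.
7. N. Nagaosa and M. Oshikawa, J. Phys. Soc. Jpn. **65** (1996) 2241.
8. B. Ammon and M. Imada, arXiv:cond-mat/0006439.
9. H.-C. Jiang, Z.-X. Li, A. Seidel and D.-H. Lee, Sci. Bull. **63** (2018) 753.
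10. P. Laurell, J. Herbrych, G. Alvarez and E. Dagotto, Phys. Rev. B **110** (2024) 064515.
11. S. Nishimoto, arXiv:2609.11591.
12. Y.-H. Zhang and A. Vishwanath, arXiv:2202.01224.
13. S. Zhang and D. P. Arovas, Phys. Rev. B **40** (1989) 2708.
14. H. Frahm, M. P. Pfannmüller and A. M. Tsvelik, Phys. Rev. Lett. **81** (1998) 2116.
15. M. Ogata and H. Shiba, Phys. Rev. B **41** (1990) 2326.
16. S. R. White and D. A. Huse, Phys. Rev. B **48** (1993) 3844.
17. T. Matsui, Rev. Math. Phys. **25** (2013) 1350017, building on M. B. Hastings, J. Stat. Mech. (2007) P08024. Hastings's paper also uses doubled chains and time filtering, as we do in Lemma 1.
18. O. Bratteli and D. W. Robinson, *Operator Algebras and Quantum Statistical Mechanics 2* (Springer, 1997), §6.2.7.
19. M. Yamanaka, M. Oshikawa and I. Affleck, Phys. Rev. Lett. **79** (1997) 1110.
20. M. den Nijs and K. Rommelse, Phys. Rev. B **40** (1989) 4709.
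21. I. Affleck and E. H. Lieb, Lett. Math. Phys. **12** (1986) 57; H. Tasaki, Phys. Rev. Lett. **121** (2018) 140604.
22. H. L. Cycon, R. G. Froese, W. Kirsch and B. Simon, *Schrödinger Operators* (Springer, 1987), §3.1.
23. K. Kubo, J. Phys. Soc. Jpn. **51** (1982) 782.
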